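\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Injective envelopes from exclusive cycles]{Injective envelopes of simple modules arising from exclusive cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_K(E)$ be the Leavitt path algebra of an arbitrary graph $E$ over a field $K$. An exclusive cycle $c$ and an irreducible polynomial $p(x)\in K[x,x^{-1}]$ determine a simple module $V^E_{p(x),c}$, whose injective envelope was recently identified by Abrams, Mantese and Tonolo as a module of formal series. We give a short proof of their theorem, for all $E$, $K$ and $p(x)$. A homomorphism into the module of series is determined by a single coefficient, and this reduces injectivity to the fact that divisible modules over a polynomial ring in one variable are injective. The reduction is valid for every cycle. Exclusivity turns out to be exactly the condition under which the simple module is essential in the module of series.
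\end{abstract}

\maketitle

\section{Introduction}

Among the first examples of simple modules over a Leavitt path algebra $L_K(E)$ are those built by Chen \cite{Ch} from infinite paths. A cycle $c$ gives a module $V_c^E$, with basis the infinite paths that eventually run round $c$. Ara and Rangaswamy \cite{AR} twisted this construction by an irreducible polynomial $p(x)$ to obtain simple modules $V^E_{p(x),c}$, with $V^E_{x-1,c}=V^E_c$.

The injective envelopes of these modules have been studied in a series of articles by Abrams, Mantese and Tonolo. For a maximal cycle in a finite graph, they showed that the envelope of $V_c^E$ is an analogue of a Pr\"ufer group \cite[Theorem 6.4]{AMT19}. Formal series entered in their work on the Jacobson algebra \cite{AMT21}, and were later used for simple left ideals over arbitrary graphs \cite{I}. Finite graphs with disjoint cycles were considered in \cite{AMT24}, whose description of the envelope is corrected in \cite{II}. The main result of \cite{II} (Theorem 4.23 there, and Theorem 4.27 for general $p(x)$) says that for any exclusive cycle $c$ in any graph, the injective envelope of $V^E_{p(x),c}$ is an explicit module of series, the \emph{extended Pr\"ufer module} $X^E_{p(x),c}$.

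The proof in \cite{II} starts from \cite[Theorem 6.4]{AMT19}. That result is carried through a quotient of the algebra of a subgraph, and then through a Morita equivalence, to an ideal of $L_K(E)$. A two-part version of Baer's criterion leads from the ideal to the whole algebra. The details are given for $p(x)=x-1$.

Here we give a direct proof, which needs none of these steps and treats all $p(x)$ at once. We index the series by infinite paths and take their coefficients in the Pr\"ufer module $N_p$ over $K[x,x^{-1}]$. If $\varphi$ is a homomorphism from a module $M$ to the series, then $\varphi$ can be recovered from the coefficient of $c^\infty$ in $\varphi(m)$, for $m\in s(c)M$. This coefficient is a linear map to $N_p$ that turns the action of $c^*$ into multiplication by $x^{-1}$, and every such map occurs. So extending $\varphi$ amounts to extending a homomorphism of $K[x^{-1}]$-modules into the divisible module $N_p$. The only result on injective modules that we quote is that divisible modules over a principal ideal domain are injective.

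The theorem, and the idea of using source finite series, are due to Abrams, Mantese and Tonolo. Our argument is an instance of the classical principle that coinduction preserves injectivity (see \cite{ES} and \cite[\S3]{Lam}), applied to the subalgebra $K[c^*]$. In the language of groupoids, the series form the coinduced counterpart of Steinberg's modules induced from isotropy groups \cite{St}; for the realization of Chen modules as induced modules see \cite{NN}. No groupoid theory is used below. Modules of scalar-valued functions on paths also appear in work of Pacheco and Rangaswamy \cite{PR}, where they are a source of simple modules.

Section~\ref{sec:ring} records what we need about $N_p$, and Section~\ref{sec:lpa} defines the series. In Section~\ref{sec:main} we prove the main result (Theorem~\ref{thm:main}) and show that exclusivity cannot be dropped from it. The Appendix checks that our series are those of \cite{II}, written in different notation.

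\section{Some facts about Pr\"ufer modules\\ over the Laurent polynomial ring}\label{sec:ring}

Let $K$ be a field and $R:=K[x,x^{-1}]$. Fix an irreducible element $p=p(x)$ of $R$. After multiplying by a unit, we may assume that $p$ is irreducible in $K[x]$ and $p(0)=-1$. Put
\[
N_p:=R[p^{-1}]/R,\qquad a_i:=p^{-i}+R\quad(i\geq 0).
\]
Then $N_p$ is the union of the submodules $Ra_i\cong R/(p^i)\cong K[x]/(p^i)$. Expanding polynomials in powers of $p$ shows that the elements $x^ja_i$, with $i\geq1$ and $0\leq j<\deg p$, form a $K$-basis of $N_p$. The elements killed by $p$ form the submodule $Ra_1$, a copy of the field $K':=K[x]/(p)$.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item $N_p$ is injective as a module over the subring $K[x^{-1}]$ of $R$.
\item For each $0\neq b\in N_p$ there is $h\in K[x]$ with $hb=a_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplication by $p$ is surjective on $N_p$, and an element of $R$ prime to $p$ acts bijectively on each $Ra_i$. So $N_p$ is divisible over $R$, and hence over the principal ideal domain $K[x^{-1}]$. It is therefore injective over $K[x^{-1}]$.

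(2) If $i$ is least with $p^ib=0$, then $p^{i-1}b$ is a nonzero element of the simple $K[x]$-module $Ra_1$.
\end{proof}

\section{Some modules of formal series over\\ Leavitt path algebras of arbitrary graphs}\label{sec:lpa}

Let $E=(E^0,E^1,s,r)$ be any directed graph. The algebra $L:=L_K(E)$ is generated by pairwise orthogonal idempotents $u\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
\begin{gather*}
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),\\
u=\sum_{s(e)=u}ee^*\quad\text{whenever } 0<|s^{-1}(u)|<\infty;
\end{gather*}
see \cite{AAM}. Vertices count as paths of length $0$. All $L$-modules are left modules and are unitary, so that $M=\bigoplus_{u\in E^0}uM$.

Fix a cycle $c=e_1\cdots e_n$, that is, a closed path whose edges have distinct sources. Let $c^0$ be its set of vertices, and let $v:=s(c)$. We do not yet assume that $c$ is exclusive. Put $c^\infty:=ccc\cdots$ and
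\[
\Omega:=\{\lambda c^\infty\mid \lambda\text{ is a finite path with }r(\lambda)=v\}.
\]
This set of infinite paths is closed under adding or deleting an initial edge. An initial segment of $c^\infty$ that ends at $v$ is a power of $c$. So for paths $\lambda,\lambda'$ ending at $v$,
\begin{equation}\label{eq:unique}
\lambda c^\infty=\lambda'c^\infty\ \text{ and }\ |\lambda|\leq|\lambda'|\quad\Longrightarrow\quad\lambda'=\lambda c^k\ \text{ for some }k\geq0.
\end{equation}

Give $e_1$ the \emph{weight} $w(e_1):=x$, and give all other edges and all vertices weight $1$. Extend $w$ multiplicatively to finite paths. In particular $w(c)=x$.

\begin{definition}\label{def:series}
Let $N$ be an $R$-module. A function $\xi:\Omega\to N$ is \emph{source finite} if the set $\{s(\omega)\mid\xi(\omega)\neq0\}$ is finite. We write $N[[\Omega]]^{sf}$ for the space of these functions, and also write $\xi$ as the series $\sum_\omega\xi(\omega)\,\omega$. The subspace of finite sums is denoted by $N[\Omega]$. For $u\in E^0$ and $e\in E^1$ define
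\begin{align*}
(u\xi)(\omega)&:=\xi(\omega)&&\text{if }s(\omega)=u,\\
(e\xi)(\omega)&:=w(e)\,\xi(\omega')&&\text{if }\omega=e\omega',\\
(e^*\xi)(\omega)&:=w(e)^{-1}\xi(e\omega)&&\text{if }s(\omega)=r(e),
\end{align*}
the value being $0$ in each case when the condition fails.
\end{definition}

\begin{lemma}\label{lem:module}
These rules make $N[[\Omega]]^{sf}$ an $L$-module, with $N[\Omega]$ as a submodule.
\end{lemma}

\begin{proof}
The vertex $u$ acts as the projection onto the series supported on paths with source $u$. By source finiteness, $N[[\Omega]]^{sf}$ is the direct sum of the images of these projections. The edge $e$ maps the summand at $r(e)$ bijectively onto the series supported on paths that begin with $e$, and it kills the other summands. The operator $e^*$ inverts this bijection, and kills the series supported on paths that do not begin with $e$. This gives all the relations except the last. It also shows that $ee^*$ is the projection onto the series supported on paths that begin with $e$. Since each path in $\Omega$ has exactly one first edge, the last relation follows. Finite sums are clearly preserved.
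\end{proof}

Iterating the third rule, we get for each path $\lambda$ ending at $v$
\begin{equation}\label{eq:coefficient}
\xi(\lambda c^\infty)=w(\lambda)\,(\lambda^*\xi)(c^\infty).
\end{equation}

The simple module $V^E_{p(x),c}$ of \cite{Ch,AR} is by definition the $K'$-vector space with basis $\Omega$, on which edges and ghost edges act by adding and deleting an initial edge, with $e_1$ twisted by $x$ and $e_1^*$ by $x^{-1}$. In our notation it is $K'[\Omega]$. Identifying $K'$ with $Ra_1$, we obtain inclusions of $L$-modules
\[
V:=V^E_{p(x),c}=(Ra_1)[\Omega]\ \subseteq\ N_p[\Omega]\ \subseteq\ X:=N_p[[\Omega]]^{sf}.
\]

\section{The injective envelope of the simple module\\ attached to an exclusive cycle}\label{sec:main}

We must show that $X$ is injective and that $V$ is essential in it. The two steps are independent.

\subsection{The first step, in which we show that $X$ is injective for every cycle}

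\begin{proposition}\label{prop:injective}
For any graph $E$ and any cycle $c$, the $L$-module $X$ is injective.
\end{proposition}

\begin{proof}
Let $M'\subseteq M$ be $L$-modules and $\varphi:M'\to X$ a homomorphism. Regard $vM'\subseteq vM$ as $K[x^{-1}]$-modules, with $x^{-1}$ acting as $c^*$. Define
\[
g_0:vM'\to N_p,\qquad g_0(m):=\varphi(m)(c^\infty).
\]
By \eqref{eq:coefficient} with $\lambda=c$, we have $g_0(c^*m)=x^{-1}g_0(m)$. So $g_0$ is $K[x^{-1}]$-linear, and by Lemma~\ref{lem:N}(1) it extends to a $K[x^{-1}]$-linear map $g:vM\to N_p$. For $m\in M$ and each path $\lambda$ ending at $v$, set
\begin{equation}\label{eq:extension}
\Phi(m)(\lambda c^\infty):=w(\lambda)\,g(\lambda^*m).
\end{equation}
The right side does not change when $\lambda$ is replaced by $\lambda c$, since
\[
w(\lambda c)\,g(c^*\lambda^*m)=w(\lambda)\,x\,x^{-1}g(\lambda^*m).
\]
By \eqref{eq:unique}, $\Phi(m)$ is thus a well-defined function on $\Omega$. It is source finite, because $\lambda^*m=\lambda^*s(\lambda)m$ and $um=0$ for almost all vertices $u$. So $\Phi:M\to X$ is a $K$-linear map. It extends $\varphi$: for $m\in M'$, formula \eqref{eq:coefficient} gives
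\[
\Phi(m)(\lambda c^\infty)=w(\lambda)\,(\lambda^*\varphi(m))(c^\infty)=\varphi(m)(\lambda c^\infty).
\]

It remains to check that $\Phi$ commutes with the generators of $L$. Let $\omega\in\Omega$, and write $\omega=\lambda c^\infty$ with $|\lambda|\geq1$. In $L$ we have
\begin{align*}
\lambda^*u&=\lambda^*&&\text{if }s(\lambda)=u,\\
\lambda^*e&=(\lambda')^*&&\text{if }\lambda=e\lambda',\\
\lambda^*e^*&=(e\lambda)^*&&\text{if }s(\lambda)=r(e),
\end{align*}
and each product is $0$ when its condition fails. By \eqref{eq:extension}, under the respective conditions,
\begin{align*}
\Phi(um)(\omega)&=\Phi(m)(\omega),\\
\Phi(em)(\omega)&=w(e)\,\Phi(m)(\lambda'c^\infty),\\
\Phi(e^*m)(\omega)&=w(e)^{-1}\Phi(m)(e\omega),
\end{align*}
and otherwise the left sides are $0$. These are the three rules of Definition~\ref{def:series}.
\end{proof}

\subsection{The second step, in which we show that $V$ is essential in $X$ for an exclusive cycle}

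The cycle $c$ is \emph{exclusive} \cite{AR} if every cycle based at a vertex of $c$ is a cyclic permutation of $c$.

\begin{lemma}\label{lem:exclusive}
If $c$ is exclusive, then every closed path based at $v$ is a power of $c$. Hence $c^\infty$ is the only path in $\Omega$ with source $v$.
\end{lemma}

\begin{proof}
Suppose that a closed path at $v$ contains an edge not on $c$, and let $f$ be the first such edge. Then $s(f)\in c^0$, and there is a path from $r(f)$ to $s(f)$ by way of $v$. If $\rho$ is a shortest path from $r(f)$ to $s(f)$, then $f\rho$ is a cycle based at $s(f)$ that contains $f$. This contradicts exclusivity.
\end{proof}

\begin{proposition}\label{prop:essential}
If $c$ is exclusive, then every nonzero submodule of $X$ contains the element $a_1c^\infty$ of $V$.
\end{proposition}

\begin{proof}
Let $0\neq\xi\in X$, say $\xi(\lambda c^\infty)\neq0$. The series $\lambda^*\xi$ is supported on paths with source $v$. By Lemma~\ref{lem:exclusive} and \eqref{eq:coefficient}, it equals $b\,c^\infty$ for some $0\neq b\in N_p$. On $N_p\,c^\infty$ the element $c$ acts as multiplication by $x$. Choosing $h$ as in Lemma~\ref{lem:N}(2), we get $h(c)\lambda^*\xi=a_1c^\infty$. (Here and below, $h(c)$ is evaluated in $vLv$, with identity $v$.)
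\end{proof}

Propositions~\ref{prop:injective} and~\ref{prop:essential} together prove the main result. Its last sentence is the change of notation carried out in Proposition~\ref{prop:dictionary}.

\begin{theorem}[Abrams--Mantese--Tonolo {\cite[Theorems 4.23 and 4.27]{II}}]\label{thm:main}
Let $E$ be any graph, $K$ any field, $c$ an exclusive cycle in $E$, and $p(x)$ irreducible in $K[x,x^{-1}]$. Then $X=N_p[[\Omega]]^{sf}$ is the injective envelope of the simple left $L_K(E)$-module $V^E_{p(x),c}$. This module is the extended Pr\"ufer module $X^E_{p(x),c}$.
\end{theorem}

\begin{remark}
By Lemma~\ref{lem:prufer} below, $N_p[\Omega]$ is the Pr\"ufer $L$-module of $c$ and $p(x)$. Let $c$ be exclusive. As $N_p[\Omega]$ lies between $V$ and its envelope $X$, it is injective if and only if it equals $X$. This happens if and only if each vertex is the source of only finitely many paths in $\Omega$. The condition holds when $E$ is finite and no other cycle connects to $c$, since a path in $\Omega$ then cannot repeat a vertex before it reaches $c^0$. Thus the injectivity statement from \cite[Theorem 6.4]{AMT19} on which \cite{II} relies is a consequence of the present proof.
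\end{remark}

\begin{example}
Let $E$ consist of a loop $e$ at $u$, an edge $d$ from $u$ to $v$, and a loop $c$ at $v$. Then $\Omega=\{c^\infty\}\cup\{e^jdc^\infty\mid j\geq0\}$. The injective envelope of $V^E_{p(x),c}$ consists of all series $b\,c^\infty+\sum_{j\geq0}b_j\,e^jdc^\infty$ with $b,b_j\in N_p$.
\end{example}

We close by showing that the hypothesis on $c$ is sharp. The submodule used in the proof is similar to the modules generated by indicator functions in \cite{PR}.

\begin{proposition}
If $c$ is not exclusive, then $V$ is not essential in $X$. So the injective envelope of $V$ is a proper direct summand of $X$.
\end{proposition}

\begin{proof}
Let $Y$ consist of those $\xi\in X$ for which there is $k\geq1$ such that $\xi(\omega)$ depends only on the first $k$ edges of $\omega$. By Definition~\ref{def:series}, $Y$ is a submodule. It is nonzero, as it contains $\sum_{s(\omega)=v}a_1\,\omega$.

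Since $c$ is not exclusive, some closed path $d$ at $v$ contains an edge not on $c$. If $\xi\in Y$ and $\xi(\lambda c^\infty)\neq0$, then $\xi(\lambda c^mdc^\infty)\neq0$ for all large $m$. These paths are pairwise distinct, as one sees from the position of the last edge not on $c$. So $\xi$ is not a finite sum, and $Y\cap V=0$. The second assertion follows from Proposition~\ref{prop:injective}.
\end{proof}

\section{Appendix}

We check that $X$ is the module defined in \cite{II}. The \emph{Pr\"ufer $L$-module} used there is
\[
U:=\varinjlim_i\ Lv/Lp(c)^i.
\]
It is generated by the classes $\alpha_i$ of $v+Lp(c)^i$, and the transition maps are given by $\alpha_i=p(c)\alpha_{i+1}$.

\begin{lemma}\label{lem:prufer}
There is an isomorphism of $L$-modules $\theta:U\to N_p[\Omega]$ with $\theta(\alpha_i)=a_ic^\infty$ for all $i\geq1$.
\end{lemma}

\begin{proof}
Since $c$ acts on $N_p\,c^\infty$ as $x$, the homomorphism $\theta$ is well defined. For $h\in K[x]$ and $r(\lambda)=v$ it sends $\lambda h(c)\alpha_i$ to $(w(\lambda)ha_i)\,\lambda c^\infty$, so it is surjective.

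Since $x$ is invertible modulo $p^i$, we have $\alpha_i\in c^kK[c]\alpha_i$ for every $k$. The algebra $L$ is spanned by the products $\gamma\delta^*$ with $\gamma,\delta$ paths, and for large $k$ the element $\gamma\delta^*c^k$ is either $0$ or a path ending at $v$. Hence each element of $L\alpha_i$ is a finite sum $\sum_\lambda\lambda h_\lambda(c)\alpha_i$ with $r(\lambda)=v$ and $h_\lambda\in K[x]$. By \eqref{eq:unique}, after moving terminal copies of $c$ from $\lambda$ into $h_\lambda(c)$, we may assume that the paths $\lambda c^\infty$ are distinct. If $\theta$ kills the sum, then $p^i$ divides every $h_\lambda$, and the sum is $0$.
\end{proof}

Now let $c$ be exclusive. The index set $F:=F^+_E(c^0)$ of \cite{II} consists of the paths that end in $c^0$ and none of whose earlier vertices can be reached from $c^0$. By Lemma~\ref{lem:exclusive}, these are just the paths that meet $c^0$ only at their last vertex. For $\mu\in F$, let $q_\mu$ be the shortest path along $c$ from $v$ to $r(\mu)$. The module $X^E_{p(x),c}$ consists of the series
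\begin{equation}\label{eq:theirs}
\sum_{\mu\in F}\ \sum_{i\geq1}\ \sum_{0\leq j<\deg p}k_{\mu,i,j}\ \mu q_\mu^*c^j\alpha_i\qquad(k_{\mu,i,j}\in K)
\end{equation}
in which each $\mu$ has only finitely many nonzero coefficients, and the paths $\mu$ that occur have only finitely many sources. A generator of $L$ acts by multiplying each term inside $U$ and collecting the results.

\begin{proposition}\label{prop:dictionary}
If $c$ is exclusive, then applying $\theta$ term by term gives an isomorphism of $L$-modules $X^E_{p(x),c}\to X$. It carries $L\alpha_1$ onto $V$.
\end{proposition}

\begin{proof}
For $\mu\in F$, let $\omega_\mu$ be the path that follows $\mu$ and then runs round $c$ forever. By Lemma~\ref{lem:exclusive}, a path in $\Omega$ never leaves $c$ once it has reached $c^0$. So $\mu\mapsto\omega_\mu$ is a source-preserving bijection from $F$ to $\Omega$. Since $w(\mu)=1$, we have
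\[
\theta(\mu q_\mu^*c^j\alpha_i)=\big(w(q_\mu)^{-1}x^ja_i\big)\,\omega_\mu .
\]
For fixed $\mu$, the elements $w(q_\mu)^{-1}x^ja_i$ form a $K$-basis of $N_p$. Hence the elements $\mu q_\mu^*c^j\alpha_i$ form a basis of $U$, and termwise application of $\theta$ is a bijection from the series \eqref{eq:theirs} onto $X$. The generators of $L$ act term by term on both sides. Collecting terms involves only finite sums, because each generator sends distinct paths to distinct paths or to $0$. As $\theta$ is $L$-linear, so is the bijection. Finally, $\theta(L\alpha_1)=L\,a_1c^\infty=V$.
\end{proof}

For comparison with the explicit formulas of \cite{II}, note that in the coordinates $\sum_{i,j}k_{\mu,i,j}x^ja_i$ the factors $w(q_\mu)$ move the weight $x$ from $e_1$ to $e_n$. When $p(x)=x-1$ we have
\[
xa_i=a_i+a_{i-1},\qquad x^{-1}a_i=\sum_{j=1}^i(-1)^{i-j}a_j,
\]
and the rules of Definition~\ref{def:series} become the operators $P_u$, $S_e$, $S_{e^*}$ listed in the Appendix of \cite{II}.

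\end{document}
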